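\documentclass[prd,aps,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\PV}{\mathrm{PV}\!}

\begin{document}

\title{A Convergent Conformal Expansion for Matching Quark Correlation Functions to Parton Distribution Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extracting parton distribution functions (PDFs) from lattice QCD requires a matching kernel whose perturbative series diverges because of renormalons. A conformal mapping of the Borel plane was proposed as a remedy, and it narrows the three-loop scale band of quark correlation functions by about $40\%$. This study shows that the resulting non-power series is itself divergent, and replaces it by a convergent one. In the large-$\beta_0$ limit the terms of the proposed series grow like $3^n$, owing to a renormalon at $u=-1/2$. The divergence persists in full QCD for a set of real flavor numbers of positive measure. No choice of branch points cures the large-$\beta_0$ series, because the coordinate-space Borel transform grows factorially in the left half-plane. I construct a weighted conformal series that absorbs this growth. In the large-$\beta_0$ limit it has no scale dependence at any truncation order $N$, and it converges to the principal-value Borel sum with error at most $\exp[-(2^{1/4}+o(1))\sqrt{N\ln N}]$. This rate is optimal among all methods for a class of Borel transforms that allows branch points on both cuts. In full QCD, convergence follows from an explicit analyticity and growth hypothesis.
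\end{abstract}

\maketitle

\section{Introduction}

PDFs describe how the momentum of a hadron is shared among its quarks and gluons. They can be obtained from lattice QCD by computing spacelike quark correlation functions (QCFs) and matching them to the light cone~\cite{Ji,Rad,Izu}. The nonsinglet matching kernel is known to three loops (N3LO)~\cite{Cheng}. Renormalons~\cite{Beneke} make its series diverge, so further loops do not by themselves guarantee further precision.

Present analyses, such as Ref.~\cite{Gao}, combine renormalization-group resummation~\cite{Su} with a resummation of the Wilson-line renormalon at $u=1/2$ in the Borel plane~\cite{LRR}. Alternatively, that renormalon is canceled in a ratio~\cite{Orginos}. In both cases the other singularities remain. Conformal mapping~\cite{CiFi,CF99} is meant to treat all of them together. Caprini and Fischer~\cite{CF00} gave conditions under which the resulting ``non-power'' series converges, and found them satisfied for the large-$\beta_0$ Adler function. They also noted that coefficients growing faster than $e^{c\sqrt n}$ would lead to divergence. Zhang~\cite{Zhang} applied the method to the N3LO kernel of QCFs and reduced the root-mean-square (RMS) width of the scale band by about $40\%$. The convergence of that series was not proved.

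In this paper I use the bubble-chain kernel of Refs.~\cite{BVZ,BKS} to show that the series of Ref.~\cite{Zhang} diverges, and that moving the branch points does not help. I then construct a weighted series with three properties. Its scale band vanishes at leading order in $1/\beta_0$, at N3LO as at every other order. It converges for the large-$\beta_0$ kernel with any PDF. Finally, it converges for a whole class of Borel transforms, at the best rate that the class permits.

The construction has several precedents. Keeping a known factor outside a conformal expansion is the idea of singularity softening, see Ref.~\cite{Caprini20}, although the factors used there are algebraic. The weight used here is the ratio of $\Gamma$ functions generated by a Fourier transform. Such ratios also underlie the renormalon subtraction of Hayashi, Sumino and Takaura~\cite{HST}. Scale invariance in the large-$\beta_0$ limit is known for diagonal Pad\'e approximants~\cite{Gardi}, and the optimality of uniformizing maps for reconstructing a function at a point is due to Costin and Dunne~\cite{CD}.

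Section II describes the matching and the Borel transform of the kernel. Section III proves the divergence of the non-power series and introduces the weighted series. Section IV establishes its convergence and optimality, and Section V gives a summary.

\section{Matching procedure}

Let $f(x,\mu^2)$ be a flavor-nonsinglet $\overline{\rm MS}$ PDF, and define
\begin{equation}
I(\omega)=\int_{-1}^1dx\,e^{ix\omega}f(x,\mu^2),\qquad I(0)=1,\qquad m=\int_{-1}^1dx\,|xf(x,\mu^2)|<\infty .
\end{equation}
The QCF is $\langle P|\bar\psi(\xi)\gamma^\nu W(\xi,0)\psi(0)|P\rangle$, where $\xi$ is spacelike, $W$ is a straight Wilson line and $\omega=P\cdot\xi$. As in Ref.~\cite{Zhang}, I contract it with $\xi_\nu/\omega$ and divide by the value at $\omega=0$. The leading-twist part $U(\omega,\xi^2)$ of this ratio is independent of $\mu$. With $a_s=\alpha_s(\mu)/4\pi$, the factorization and evolution equations read
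\begin{equation}
U=I+\sum_{k\ge0}c_k\,a_s^{k+1},\qquad \frac{dI}{d\ln\mu^2}=\sum_{k\ge0}g_k\,a_s^{k+1}.
\end{equation}
Here $c_k$ and $g_k$ are the $(k+1)$-loop matching and splitting kernels convolved with $I$.

Set $\beta_0=11-2n_f/3$ and $a=\beta_0a_s$, and introduce the Borel transforms
\begin{equation}\label{borel}
B(u)=\sum_{k\ge0}\frac{c_k}{k!}\Big(\frac u{\beta_0}\Big)^k,\qquad
G(u)=\sum_{k\ge0}\frac{g_k}{k!}\Big(\frac u{\beta_0}\Big)^k,\qquad
D(u)=G(u)-uB(u).
\end{equation}
The quantity to be approximated is
\begin{equation}\label{UPV}
U_{\rm PV}=I+\frac1{\beta_0}\PV\int_0^\infty du\,e^{-u/a}B(u),
\end{equation}
where PV is the average over two rays slightly above and below the positive axis.

For a fixed function $f$, both $c_k$ and $g_k$ are polynomials in $n_f$ of degree at most $k$. The $k$th Taylor coefficients of $B$ and $G$ are therefore polynomials in $\epsilon=1/\beta_0$ of degree at most $k$. The large-$\beta_0$ limit consists of setting $\epsilon=0$ in these coefficients.

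I use two published results in this limit. Write $\bar\alpha=1-\alpha$ and $\Delta(\alpha)=I(\alpha\omega)-I(\omega)$. The first is the evolution kernel (Ref.~\cite{Gracey} and Eq.~(29) of Ref.~\cite{Mikh}),
\begin{equation}\label{evol}
\sum_{k\ge0}g_ka_s^k=\frac{C_F\,\Gamma(4+2a)}{3\,\Gamma(1-a)\Gamma(1+a)\Gamma(2+a)^2}\int_0^1d\alpha\,\alpha^a\Big[\frac{2\alpha}{\bar\alpha}+(1+a)^2\bar\alpha\Big]\Delta(\alpha).
\end{equation}
Since $|\Delta|\le m|\omega|\bar\alpha$, this is holomorphic for $|a|<1$. Hence $G$ is entire and of exponential type at most one.

The second is the bubble chain (Ref.~\cite{BVZ} and Eq.~(25) of Ref.~\cite{BKS} at zero skewness). After normalization at $\omega=0$, and before the overall subtraction, it contributes $-2C_Fh(u)T(u)/u$ to $B$, where
\begin{align}
h(u)&=X^u\,\frac{\Gamma(1-u)}{\Gamma(2+u)},\qquad X=\tfrac14e^{5/3}|\xi^2|\mu^2,\label{h}\\
T(u)&=\int_0^1d\alpha\,\alpha^u\big[2\alpha\,{}_2F_1(1,2-u;2+u;\alpha)+(1-u^2)\bar\alpha\big]\Delta(\alpha).\label{Tint}
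\end{align}
The $\overline{\rm MS}$ subtraction adds a term independent of $X$. At order $1/\beta_0$, the $\mu$ independence of $U$ reads $\partial B/\partial\ln X-uB+G=0$, which fixes this term to be $G/u$. Thus
\begin{equation}\label{Blb}
B(u)=\frac{G(u)-D(u)}u,\qquad D(u)=2C_F\,h(u)\,T(u).
\end{equation}

The integral (\ref{Tint}) converges for ${\rm Re}\,u>-1/2$. To continue it, expand
\begin{equation}
\Delta(\alpha)=\sum_{k\ge1}\phi_k\frac{\bar\alpha^k}{k!},\qquad \phi_k=(-\omega)^kI^{(k)}(\omega),\qquad |\phi_k|\le m|\omega|^k,
\end{equation}
and use the incomplete beta function identity
\begin{equation}
\alpha^{1+u}\,{}_2F_1(1,2-u;2+u;\alpha)=(1+u)\,\bar\alpha^{2u-1}\int_0^\alpha dt\,t^u(1-t)^{-2u}.
\end{equation}
Integrating first over $\alpha\in(t,1)$ and then over $t$ gives
\begin{equation}\label{Tsum}
T(u)=\sum_{k\ge1}\phi_k\left[\frac2{(2u+k)(u+2)_k}+\frac{(k+1)(1-u)}{(u+2)_{k+1}}\right],
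\end{equation}
where $(y)_k=y(y+1)\cdots(y+k-1)$. Three properties follow.

First, $T$ is meromorphic and has only power growth. Let $\delta(u)$ be the smaller of $1$ and the distance from $u$ to $(-\infty,-\frac12]\cup[1,\infty)$. Ordered by size, the factors of $(u+2)_k$ have moduli at least $\delta,\frac12,1,\frac32,\dots$. So $|(u+2)_k|\ge2^{1-k}(k-1)!\,\delta$, and also $|2u+k|\ge2\delta$. Summing over $k$,
\begin{equation}\label{Tbound}
|T(u)|\le5m|\omega|e^{2|\omega|}\,(1+|u|)\,\delta(u)^{-2}.
\end{equation}

Second, in any closed sector that avoids the real axis, each factor in the denominators has modulus at least $|{\rm Im}\,u|$. The terms with $k\ge2$ then sum to $O(u^{-2})$, and
\begin{equation}\label{Tasym}
T(u)=-2\phi_1/u+O(u^{-2}),\qquad u\to\infty .
\end{equation}

Third, the singularity of $B$ nearest to the origin is a simple pole from the term $k=1$:
\begin{equation}\label{pole}
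B(u)\simeq\frac{8C_F\,\phi_1}{3\sqrt X}\,\frac1{u+1/2},\qquad \phi_1=-\omega I'(\omega).
\end{equation}
Since $I$ is entire and not constant, the residue vanishes only at isolated values of $\omega$. This pole is implicit in the formulas of Refs.~\cite{BVZ,BKS}, which examine the positive axis. Ultraviolet renormalons at negative half-integers are familiar from heavy-quark effective theory~\cite{BB}. On the positive axis $B$ has simple poles at the integers, starting at $u=1$~\cite{BVZ}.

For the transverse projection $\gamma^t$, the factor $1-u$ in Eq.~(\ref{Tsum}) becomes $1+u$~\cite{BKS}. This reverses the sign in Eq.~(\ref{Tasym}) and leaves all the results below unchanged.

\section{Conformal mapping}

\subsection{Theoretical foundation}

For $p,q>0$, let $\Omega$ be the plane cut along $(-\infty,-p]$ and $[q,\infty)$. It is mapped onto the unit disk by
\begin{equation}\label{map}
w(u)=\frac{\sqrt{1+u/p}-\sqrt{1-u/q}}{\sqrt{1+u/p}+\sqrt{1-u/q}},\qquad
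\frac{w+w^{-1}}2=\cos\psi+\frac{2pq}{(p+q)u},
\end{equation}
where $\cos\psi=(q-p)/(q+p)$ and $0<\psi<\pi$. The non-power series is $\sum_nc'_nW_n$, with
\begin{equation}
B(u)=\sum_{n\ge0}c'_nw^n,\qquad W_n=\PV\int_0^\infty du\,e^{-u/a}w^n .
\end{equation}
Reference~\cite{Zhang} uses $(p,q)=(1,\frac12)$ and proposes $(1,2)$ for the ratio scheme. I will also need the weighted functions
\begin{equation}\label{V}
V_0=\PV\int_0^\infty\frac{du}u\,e^{-u/a}\,[1-h(u)],\qquad
V_n=-\PV\int_0^\infty\frac{du}u\,e^{-u/a}\,h(u)\,w^n\quad(n\ge1).
\end{equation}

Large orders are governed by large $u=re^{i\theta}$. By reflection it suffices to take $0<\theta<\pi$. Equation~(\ref{map}) gives, uniformly in $\theta$,
\begin{equation}\label{wasym}
\ell(u)\equiv\ln(we^{-i\psi})=-\frac{i\kappa}u+O(u^{-2}),\qquad \ln|w|=-\frac{\kappa\sin\theta}r+O(r^{-2}),\qquad \kappa=\sqrt{pq}.
\end{equation}
With $b=2+\ln X$, the Stirling and reflection formulas give
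\begin{equation}\label{stir}
h(u)=-\frac iu\,e^{-2u\ln u+(b+i\pi)u}\,(1-e^{2\pi iu})^{\mp1}\,[1+O(1/u)],
\end{equation}
where the upper sign holds for $\theta\le\pi/2$. Consequently, for ${\rm Im}\,u\ge n^{-2}$ and $1\le r\le n$,
\begin{equation}\label{habs}
\ln|h|=-2r\ln r\cos\theta+r\,\eta(\theta)+O(\ln n),\qquad \eta(\theta)=b\cos\theta+(2\theta-\pi)\sin\theta .
\end{equation}
So $h$ decays factorially in the right half-plane and grows factorially in the left one.

If $F$ is holomorphic in $\Omega$, its coefficient of $w^n$ is
\begin{equation}\label{cauchy}
\frac1{2\pi i}\oint_{\mathcal C_n(R)}du\,F(u)\,\frac{w'(u)}{w(u)^{n+1}} .
\end{equation}
Here $\mathcal C_n(R)$ bounds the set of points with $|u|<R$ whose distance from the cuts exceeds $n^{-2}$. It has length $O(R)$ and consists of two arcs and two pieces along the cuts. Cauchy's estimate gives $|w'|\le n^2$ on it. On the pieces along the cuts, $(w+w^{-1})/2$ lies within $O(n^{-2})$ of $[-1,1]$. There $1-|w|=O(1/n)$, and so $|w|^{-n}=O(1)$.

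The next lemma collects the required asymptotics. Its first formula is due to Caprini and Fischer~\cite{CF00}. Throughout,
\begin{equation}
L_n=\sqrt{2\kappa\,n\ln n}.
\end{equation}

\begin{lemma}\label{lem}
Fix $a,X,p,q>0$. As $n\to\infty$,
\begin{align}
W_n&=e^{-\sigma^W_n}\big[\cos(n\psi-\chi^W_n)+o(1)\big],& \sigma^W_n&\sim\chi^W_n\sim\sqrt{2\kappa n/a},\label{Was}\\
V_n&=e^{-\sigma^V_n}\big[\cos(n\psi-\chi^V_n)+o(1)\big],& \sigma^V_n&\sim\chi^V_n\sim L_n.\label{Vas}
\end{align}
If $\phi_1\ne0$ and the function $B$ of Eq.~(\ref{Blb}) has no pole in $\Omega$, then also
\begin{equation}\label{cas}
c'_n=\phi_1\,e^{\sigma^c_n}\big[\cos(n\psi+\chi^c_n)+o(1)\big],\qquad \sigma^c_n\sim\chi^c_n\sim L_n .
\end{equation}
In each case $\sigma_n$ and $\chi_n$ are real, and $\chi_{n+1}-\chi_n\to0$.
\end{lemma}

\begin{proof}
Consider the contribution of the upper half-plane. Near the saddle point the integrand is $Q(u)e^{\pm in\psi+\Phi_n(u)}$, with the lower sign for $c'_n$. The amplitude $Q$ is asymptotic to a nonzero constant times the power shown:
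\begin{equation}
\begin{array}{c|c|c|c|c}
 &\Phi_n(u)&Q&\theta_0&R\\ \hline
W_n& n\ell-u/a&1&\pi/4&R^2=\kappa an\\
V_n& n\ell-2u\ln u+(b-1/a+i\pi)u&u^{-2}&\pi/4&2R^2\ln R=\kappa n\\
c'_n& -n\ell-2u\ln u+(b+i\pi)u&\phi_1u^{-5}&3\pi/4&2R^2\ln R=\kappa n
\end{array}
\end{equation}
The last row uses Eq.~(\ref{cauchy}), $w'/w\simeq i\kappa/u^2$ and $B\simeq4C_F\phi_1h/u^2$. The latter follows from Eq.~(\ref{Tasym}), because $G$ is negligible against $h$ inside the second quadrant.

Put $\lambda=\kappa n/R$ and $u=Re^{i\theta_0}t$. By Eq.~(\ref{wasym}), $\Phi_n/\lambda$ converges locally uniformly in $t$, together with its derivatives. The limit is $-e^{i\pi/4}(t+1/t)$ in the first two rows and $e^{-i\pi/4}(t+1/t)$ in the third. By Hurwitz's theorem, for all large real $n$ there is a simple saddle $u_n=Re^{i\theta_0}(1+o(1))$. The saddle value $\Phi_n(u_n)$ is asymptotic to $-\sqrt2\lambda(1+i)$ in the first two rows and to $\sqrt2\lambda(1-i)$ in the third.

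For $W_n$ and $V_n$, rotate the ray to pass through $u_n$. The part $r<R/4$ is suppressed by $|w|^n$, and the part $r>4R$ by $e^{-u/a}$ or $h$. Each contributes at most $e^{-(2\sqrt2-o(1))\lambda}$.

For $c'_n$, use $\mathcal C_n(|u_n|)$, on which $|B|\le Cn^4e^{2|u|}(1+|h|)$ by Eq.~(\ref{Tbound}). By Eq.~(\ref{habs}), the pieces along the cuts contribute at most $e^{(1+o(1))\lambda}$. On the arc, the logarithm of the modulus of the integrand is at most $\lambda[\sin\theta+\max(0,-\cos\theta)+o(1)]$. The part $|\theta-3\pi/4|>\pi/8$ therefore contributes at most $e^{(\sqrt2\cos(\pi/8)+o(1))\lambda}$.

All these parts are exponentially smaller than $|e^{\Phi_n(u_n)}|$. Parametrize the remaining part by $u=u_ne^\tau$ on the ray and by $u=u_ne^{i\tau}$ on the arc. The real part of the limiting phase is $-\sqrt2\cosh\tau$ or $\sqrt2\cos\tau$. Hence ${\rm Re}[\Phi_n(u)-\Phi_n(u_n)]\le-c\lambda\tau^2$ for some $c>0$ and all large $n$. Rescaling $\tau$ by $\lambda^{-1/2}$ and using dominated convergence, the integral is
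\begin{equation}
(C+o(1))\,R^j\lambda^{-1/2}\,e^{\pm in\psi+\Phi_n(u_n)},
\end{equation}
with $C\neq0$ and $j=1,-1,-4$ in the three rows. The lower half-plane gives the complex conjugate leading term, apart from the common factor $\phi_1$ in the third row.

Finally, $\sqrt2\lambda=\sqrt{2\kappa n/a}$ in the first row and $\sqrt2\lambda\sim L_n$ in the others. The increments of $\chi_n$ tend to zero because $d\Phi_n(u_n)/dn=\pm\ell(u_n)\to0$.
\end{proof}

\subsection{Divergence of the non-power series of the QCF}

\begin{theorem}\label{thdiv}
In the large-$\beta_0$ limit, let $\omega I'(\omega)\ne0$. For every $a,X,p,q>0$, the terms $c'_nW_n$ are unbounded. More precisely:

(i) If $B$ has a pole in $\Omega$, as it does whenever $p>1/2$, then $\limsup|c'_nW_n|^{1/n}=1/w_*$, where $w_*<1$ is the smallest value of $|w|$ at a pole.

(ii) Otherwise, $\limsup L_n^{-1}\ln|c'_nW_n|=1$.
\end{theorem}

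\begin{proof}
(i) The poles in $\Omega$ are real and finite in number, and the nearest one on each side is simple. Thus $c'_n=w_*^{-n}[C_++(-1)^nC_-+o(1)]$, with $C_\pm$ not both zero. So $|c'_n|w_*^n$ is bounded, and it stays away from zero for large $n$ of at least one parity.

By Eq.~(\ref{Was}), it remains to show that $\cos(n\psi-\chi_n^W)$ does not tend to zero along that parity. Its argument advances by $2\psi+o(1)$, so a zero limit requires $\psi=\pi/2$. Then $\chi^W_n$ would converge modulo $\pi$. This is impossible for a sequence that tends to infinity with vanishing increments.

(ii) The upper bound follows from Lemma~\ref{lem}. For the lower bound, twice the product of the cosines in Eqs.~(\ref{Was}) and (\ref{cas}) is
\begin{equation}\label{prod}
\cos(\chi^c_n+\chi^W_n)+\cos(2n\psi+\chi^c_n-\chi^W_n).
\end{equation}
The first argument tends to infinity with vanishing increments. Hence there is a subsequence along which the first cosine tends to $1$ at both $n$ and $n+1$. The second argument advances by $2\psi+o(1)$, with $0<2\psi<2\pi$. The second cosine therefore cannot tend to $-1$ at both $n$ and $n+1$. So (\ref{prod}) does not tend to zero, and the claim follows from $\sigma^c_n-\sigma^W_n\sim L_n$.
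\end{proof}

For $(p,q)=(1,\frac12)$ one has $u=4w/(3+2w+3w^2)$. The only pole inside the disk is that of Eq.~(\ref{pole}), at $w=-1/3$. Near it, $1/(u+\frac12)\simeq2/(1+3w)$, so that
\begin{equation}\label{three}
c'_n\sim\frac{16\,C_F\,\phi_1}{3\sqrt X}\,(-3)^n .
\end{equation}
At two different scales, Eq.~(\ref{Was}) shows that the term with the larger coupling dominates along a subsequence. The scale band is therefore unbounded in the order as well. For $(p,q)=(1,2)$ the growth factor is $(7+2\sqrt{10})/3\approx4.4$.

Equation~(\ref{three}) also constrains the series with all diagrams included.

\begin{corollary}\label{corfull}
Consider full QCD with real $n_f$, and take $(p,q)=(1,\frac12)$. Fix $f$, $a$, $X$ and $\omega$ with $\omega I'(\omega)\ne0$. For every $\epsilon_0>0$, the terms $c'_nW_n$ are unbounded for a set of $\epsilon=1/\beta_0\in(0,\epsilon_0]$ of measure at least $\epsilon_0/4$. In particular, the series diverges for a set of $n_f\in[3,15]$ of positive measure.
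\end{corollary}

\begin{proof}
Let $P$ be a polynomial of degree at most $n$, and let $E$ be a subset of positive measure of an interval $J$. The Remez inequality~\cite{BE} implies
\begin{equation}
\max_J|P|\le\big(y+\sqrt{y^2-1}\big)^n\sup_E|P|,\qquad y=2|J|/|E|-1 .
\end{equation}
It extends to complex $P$ by taking the real part after multiplication by a phase.

Apply it to $P_n(\epsilon)=c'_n(\epsilon)W_n$, with $J=[0,\epsilon_0]$ and $E_K=\{\epsilon\in J:|P_n(\epsilon)|\le K\text{ for all }n\}$. Theorem~\ref{thdiv} gives $\limsup|P_n(0)|^{1/n}=3$. This forces $y\ge5/3$, that is, $|E_K|\le3\epsilon_0/4$. The sets $E_K$ increase with $K$, so their union obeys the same bound.

For the last statement take $\epsilon_0=1$. The range $3\le n_f\le15$ is $1/9\le\epsilon\le1$, and $1/4>1/9$.
\end{proof}

Reference~\cite{Zhang} applies the map before normalizing the QCF. In the large-$\beta_0$ limit this adds to $B$ a multiple of $I(\omega)$ whose poles lie at $u\ge1/2$~\cite{BVZ,BKS}. Equation~(\ref{three}) and Corollary~\ref{corfull} therefore hold for that version too.

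\subsection{Weighted conformal mapping of the QCF}

Theorem~\ref{thdiv} identifies two obstacles, the pole at $u=-1/2$ and the growth of $h$. To remove both, from now on I take
\begin{equation}
p=\tfrac12,\qquad q=1,\qquad w=\frac{\sqrt{1+2u}-\sqrt{1-u}}{\sqrt{1+2u}+\sqrt{1-u}},\qquad \kappa=\frac1{\sqrt2},\qquad L_n=2^{1/4}\sqrt{n\ln n},
\end{equation}
and expand only the ratio
\begin{equation}\label{F}
F(u)=\frac{D(u)}{h(u)}=\sum_{k\ge0}F_ku^k=\sum_{n\ge0}d_nw^n .
\end{equation}
Inserting $B=(G-hF)/u$ in Eq.~(\ref{UPV}), and using $d_0=g_0$, leads to the $N$-loop approximant
\begin{equation}\label{UN}
U_N=I+\frac1{\beta_0}\left[\,\sum_{k=1}^N\frac{g_k}k\,a_s^k+\sum_{n=0}^Nd_nV_n\right].
\end{equation}

This definition applies to the full QCD coefficients through Eq.~(\ref{borel}). The Borel transform of the bracket is $B+O(u^N)$, so $U_N$ reproduces $c_0,\dots,c_{N-1}$. As usual in renormalization-group improvement, the splitting kernel $g_N$ also enters. Replacing it by an estimate does not affect the agreement through $N$ loops.

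At N3LO the coefficients follow from $u=4w/(3-2w+3w^2)$ and
\begin{equation}
F(u)=(1+u)\exp\!\big[-(\ln X+2\gamma_E)u-\tfrac23\zeta_3u^3+O(u^5)\big]\,D(u).
\end{equation}
They are
\begin{equation}\label{dn}
d_0=F_0,\qquad d_1=\tfrac43F_1,\qquad d_2=\tfrac89(F_1+2F_2),\qquad d_3=\tfrac4{27}(-5F_1+16F_2+16F_3).
\end{equation}
The integrals $V_0,\dots,V_3$ depend neither on $\omega$ nor on the PDF.

\begin{proposition}\label{scale}
Let the PDF evolve with $g_0,\dots,g_N$. Then, for every $N$, $dU_N/d\ln\mu^2$ vanishes at order $1/\beta_0$ at fixed $a$. Thus in full QCD its expansion contains no term $n_f^{k-1}\alpha_s^k$, for any $k$.
\end{proposition}

\begin{proof}
The evolution of $f$ is of order $1/\beta_0$, so it can be ignored inside the bracket of Eq.~(\ref{UN}). There one may also use $da/d\ln\mu^2=-a^2$ and $F=2C_FT$. The $d_n$ are then independent of $\mu$. So is $Xe^{-1/a}$, and hence so is $e^{-u/a}h(u)$.

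It follows that $V_n$ is constant for $n\ge1$, while $dV_0/d\ln\mu^2=-\int_0^\infty e^{-u/a}du=-a$. The derivative of the second term of Eq.~(\ref{UN}) is therefore $-\sum_{k=0}^Ng_ka_s^{k+1}$, which cancels $dI/d\ln\mu^2$.
\end{proof}

At this order the RMS band width used in Ref.~\cite{Zhang} is zero, for any range of $\mu$. A narrow band does not by itself imply a small error, so the distance from $U_{\rm PV}$ must be bounded separately.

\section{Convergence analysis}

Beyond the large-$\beta_0$ limit, renormalons are expected to become branch points~\cite{Beneke}. I therefore make no use of the pole structure of Eq.~(\ref{Tsum}). For $M>0$ and $A,s\ge0$, consider two classes of functions $D$ holomorphic in $\Omega$:
\begin{align}
\mathcal A:&\quad|D(u)|\le M\,e^{A|u|}\,\delta(u)^{-s}\,|h(u)|,\\
\mathcal A':&\quad|D(u)|\le M\,e^{A|u|}\,\delta(u)^{-s}\,\big(1+|h(u)|\big).\label{wide}
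\end{align}
Both allow power singularities anywhere on the cuts. The wider class $\mathcal A'$ does not require any decay in the right half-plane. Define
\begin{equation}
S=\PV\int_0^\infty\frac{du}u\,e^{-u/a}\,[D(0)-D(u)],\qquad S_N=\sum_{n=0}^Nd_nV_n .
\end{equation}

\begin{theorem}\label{thconv}
The following hold as $N\to\infty$, with $o(1)$ terms that depend only on $a,X,A,s$.

(i) For every $a>0$ and every $D\in\mathcal A$,
\begin{equation}
|S-S_N|\le M\,e^{-(1+o(1))L_N}.
\end{equation}

(ii) Any rule, linear or not, that estimates $S$ from the Taylor coefficients of $D$ through order $u^N$ has an error of at least $Me^{-(1+o(1))L_N}$ for some $D\in\mathcal A$.

(iii) If $\sqrt2Aa<1$, then for every $D\in\mathcal A'$,
\begin{equation}
|S-S_N|\le M\exp\left[-\Big(\frac1{\sqrt2\,a}-A+o(1)\Big)\sqrt{\frac{\kappa N}{\ln N}}\,\right].
\end{equation}
\end{theorem}

\begin{proof}
Under the hypotheses of (i) or (iii), the rays defining $S$ can be rotated to $\theta=\pm\pi/4$. Define $R$, $\lambda$ and $\Psi_n$ by
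\begin{equation}
\lambda=\frac{\kappa n}R=2R\ln R,\qquad \Psi_n=\sqrt2\,\lambda-R\,\eta(\pi/4).
\end{equation}
Then $R\sim\sqrt{\kappa n/\ln n}$ and $\Psi_n\sim L_n$. Also $R^2/\lambda=o(R)$ and $n/R^2=O(\ln n)$.

\emph{Bound on the basis functions.} For $n\ge1$, let $\bar V_n$ be the integral of $|e^{-u/a}hw^n/u|$ along $\theta=\pi/4$. As in Lemma~\ref{lem}, the parts $r<R/4$ and $r>4R$ contribute at most $e^{-(2\sqrt2-o(1))\lambda}$. For $r=Rt$ with $\frac14\le t\le4$, Eqs.~(\ref{wasym}) and (\ref{habs}) give the logarithm of the integrand as
\begin{equation}
-\frac\lambda{\sqrt2}\Big(t+\frac1t\Big)+Rt\Big[\eta(\pi/4)-\frac1{\sqrt2\,a}-\sqrt2\ln t\Big]+O(\ln n).
\end{equation}
On this interval $t+1/t\ge2+(t-1)^2/4$, and the second term differs from its value at $t=1$ by $O(R|t-1|)$. The maximum thus exceeds the value at $t=1$ by at most $O(R^2/\lambda+\ln n)$. Hence
\begin{equation}\label{Vbar}
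|V_n|\le\bar V_n\le\exp\Big[-\Psi_n-\frac R{\sqrt2\,a}+o(R)\Big].
\end{equation}

\emph{Proof of (i).} Apply Eq.~(\ref{cauchy}) to $F=D/h$ on $\mathcal C_n(\sqrt n)$. There $|F|\le Mn^{2s}e^{A\sqrt n}$ and $|w|^{-n}=e^{O(\sqrt n)}$, so $|d_n|\le Me^{O(\sqrt n)}$. With Eq.~(\ref{Vbar}), this gives $|d_n|\bar V_n\le Me^{-(1+o(1))L_n}$.

These bounds are summable, and the series in $w$ in Eq.~(\ref{F}) converges at each point of the two rays. It may therefore be integrated term by term, giving $S=\sum_nd_nV_n$. The sum over $n>N$ exceeds the bound on its first term only by a factor $e^{o(L_N)}$.

\emph{Proof of (ii).} For $n=N+1$ or $N+2$, the two functions $D=\pm Mhw^n$ belong to $\mathcal A$. Their Taylor coefficients vanish through order $u^N$, and they have $S=\pm MV_n$. Any rule returns the same value for both, so it errs by at least $M|V_n|$ for one of them.

The argument of the cosine in Eq.~(\ref{Vas}) advances by $\psi+o(1)$, with $\cos\psi=1/3$. For at least one of the two values of $n$, the cosine is therefore bounded away from zero, and $|V_n|=e^{-(1+o(1))L_N}$.

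\emph{Proof of (iii).} Now use $\mathcal C_n(R)$, on which $|F|\le Mn^{2s}e^{AR}(1+|h|^{-1})$. On the upper arc,
\begin{equation}
-\ln|hw^n|=\sqrt2\,\lambda\cos(\theta-\pi/4)-R\,\eta(\theta)+O(\ln n)\le\Psi_n+o(R).
\end{equation}
The inequality holds because $\eta$ is Lipschitz and $\cos\tau\le1-\tau^2/4$ for $|\tau|\le3\pi/4$. The lower arc obeys the same bound.

The remaining contributions are $|w|^{-n}$ on the arcs and $(1+|h|^{-1})|w|^{-n}$ along the cuts. Both are at most $e^{\lambda+O(R)}$, which is smaller than $e^{\Psi_n}$ for large $n$. Thus $|d_n|\le Me^{\Psi_n+AR+o(R)}$. In the product with Eq.~(\ref{Vbar}), $\Psi_n$ cancels:
\begin{equation}
|d_n|\bar V_n\le M\exp\Big[-\Big(\frac1{\sqrt2\,a}-A+o(1)\Big)R\Big].
\end{equation}
Termwise integration and summation over $n>N$ complete the proof, as in (i).
\end{proof}

For the bubble-chain kernel the hypothesis of part (i) has already been verified.

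\begin{corollary}\label{cormain}
In the large-$\beta_0$ limit, let $\alpha_s(\mu)<4\pi/\beta_0$. For every PDF with $m<\infty$ and every real $\omega$,
\begin{equation}\label{main}
|U_N-U_{\rm PV}|\le\frac{C_F}{\beta_0}\,m\,|\omega|\,e^{2|\omega|}\,\exp\!\Big[-\big(2^{1/4}+o(1)\big)\sqrt{N\ln N}\Big].
\end{equation}
Both sides refer to the same PDF at the scale $\mu$, and the $o(1)$ term depends only on $a$ and $X$.
\end{corollary}

\begin{proof}
By Eqs.~(\ref{Blb}) and (\ref{Tbound}), $D\in\mathcal A$ with $A=1$, $s=2$ and $M=10C_Fm|\omega|e^{2|\omega|}$. The Borel integral in Eq.~(\ref{UPV}) is $S$ plus the Laplace integral of $[G(u)-G(0)]/u$.

Choose $\rho$ with $a<\rho<1$. Cauchy's estimate applied to Eq.~(\ref{evol}) gives $|g_ka_s^k|\le C_\rho\,C_Fm|\omega|(a/\rho)^k$. The Laplace integral therefore equals $\sum_{k\ge1}g_ka_s^k/k$, and its remainder after $N$ terms is geometrically small. Theorem~\ref{thconv}(i) bounds $S-S_N$, and the constants are absorbed in the $o(1)$ term.
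\end{proof}

The rate in Eq.~(\ref{main}) does not rely on the constant $e^{5/3}/4$ in the weight. Changing it multiplies $F$ by an exponential, which only changes $A$.

In full QCD, membership of $\mathcal A$ or $\mathcal A'$ is a hypothesis, as is the cut-plane analyticity on which every conformal method rests. If it holds, with $\sqrt2Aa<1$ in the case of $\mathcal A'$, and the evolution series converges, then $U_N\to U_{\rm PV}$. The assumption on the evolution series can be dropped by setting $G=0$ in Eqs.~(\ref{borel}) and (\ref{UN}), at the price of losing Proposition~\ref{scale}. Theorem~\ref{thconv}(iii) then gives convergence for $\sqrt2Aa<1$ whenever $uB(u)$ is holomorphic in $\Omega$ and obeys the bound (\ref{wide}).

\section{Summary and prospect}

The Borel transform of the nonsinglet matching kernel has two features that defeat the ordinary conformal expansion in the large-$\beta_0$ limit. A renormalon at $u=-1/2$ lies inside the domain assumed in Ref.~\cite{Zhang}, and it makes the terms grow like $3^n$. If the cuts are corrected, factorial growth in the left half-plane still makes the series diverge at every coupling. The narrowing of the band observed at N3LO is therefore not evidence of convergence.

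The weighted series (\ref{UN}) removes both obstacles and reproduces the known loop coefficients. In the large-$\beta_0$ limit it is scale independent at each order and converges according to Eq.~(\ref{main}). No method has a better leading exponent on the class $\mathcal A$.

These results have limits. Convergence in full QCD is conditional, and Corollary~\ref{corfull} does not decide the behavior at a specified integer $n_f$. The error bounds are asymptotic in $N$, and I have not evaluated the full N3LO band numerically. The limit of the series is the principal-value leading-twist term, so corrections of order $\xi^2\Lambda_{\rm QCD}^2$ must still be supplied.

The next step is to insert the three-loop kernel~\cite{Cheng} in Eq.~(\ref{dn}) and apply Eq.~(\ref{UN}) to lattice data. The same factor $h(u)$ appears at nonzero skewness~\cite{BKS}, which suggests that the construction extends to generalized parton distributions and distribution amplitudes.

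\end{document}
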